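\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Sharper bounds for the distortion of knots on surfaces and of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We raise the constant in Pardon's lower bound for the distortion of a knot on an embedded surface from $\frac1{160}$ to $\frac25$; in particular, $\delta(T_{p,q})\geq\frac25\min(p,q)$. For cables we also improve the order of growth, proving that $\delta(K_{p,q})\geq\frac1{50}(p-1)b(K)$, where $b$ is the bridge number. This is sharp up to a universal factor for every value of $p\geq2$ and of $b(K)$.
\end{abstract}

\section{Introduction}

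The \emph{distortion} of a rectifiable simple closed curve $\gamma\subseteq\mathbb R^3$ compares its arclength metric $d_\gamma$ with the Euclidean one:
\begin{equation}
\delta(\gamma)=\sup_{x\neq y\in\gamma}\frac{d_\gamma(x,y)}{|x-y|}.
\end{equation}
The distortion $\delta(K)$ of a tame knot is the infimum over its rectifiable representatives. Gromov \cite[p.~114]{gromov} asked whether every knot has distortion below $100$. Pardon \cite{pardon} showed that it does not: torus knots satisfy $\delta(T_{p,q})\geq\frac1{160}\min(p,q)$, and $p$-strand cables of a nontrivial knot $K$ satisfy $\delta(K_{p,q})\geq\frac1{160}p$. The first bound reaches Gromov's threshold only at $\min(p,q)=16000$, and the second does not depend on $K$.

\begin{question}
How far can these bounds be raised? Must a cable of a complicated knot have large distortion, even when the knot itself has small distortion?
\end{question}

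We prove the following. Here $b$ denotes the bridge number.

\begin{theorem}\label{torusthm}
Every torus knot satisfies $\delta(T_{p,q})\geq\frac25\min(p,q)$.
\end{theorem}

\begin{theorem}\label{satthm}
If $K$ is a satellite of a nontrivial tame knot $J$ with winding number $w\geq2$, then:
\begin{equation}
\delta(K)\geq\frac1{50}(w-1)\,b(J).
\end{equation}
In particular, $\delta(J_{p,q})\geq\frac1{100}\,p\,b(J)$ for every cable with $p\geq2$ strands.
\end{theorem}

Theorem \ref{torusthm} is the case of an unknotted torus in the next result, which is \cite[Theorem 1.3]{pardon} with a constant $64$ times larger.

\begin{theorem}\label{surfacethm}
Let $\beta$ be an essential simple closed curve on a closed PL surface $F\subseteq\mathbb R^3$ of genus $g\geq1$, and let $K_\beta$ be its knot type. Let $I(F,\beta)$ be the least geometric intersection number of $\beta$ with an essential curve of $F$ bounding an embedded disk whose interior misses $F$. Then:
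\begin{equation}
\delta(K_\beta)\geq\frac25\,I(F,\beta).
\end{equation}
\end{theorem}

The following upper bounds measure how much is lost in these estimates.

\begin{theorem}\label{upperthm}
There is a universal constant $C$ such that, for coprime $p\geq2$ and $q$:
\begin{enumerate}
\item[(i)] if $J$ is the connected sum of $k\geq1$ trefoils and $|q|\leq pk$, then $\delta(J_{p,q})\leq Cpk$;
\item[(ii)] if $q>p$, then $\delta(T_{p,q})\leq Cq/\log(1+q/p)$.
\end{enumerate}
\end{theorem}

A sum of $k$ trefoils has bridge number $k+1$ \cite{schubert}. The cables in (i) therefore have distortion of order exactly $pk$, whereas the bound of \cite{pardon} has order $p$. The sums themselves have bounded distortion, as Gromov observed (see \cite[\S1]{bctt}), so $b(J)$ gives no such bound when $w=1$.

By (ii), $\delta(T_{p,q})$ has order exactly $p$ whenever $q/p$ is bounded. The upper bound recorded in \cite{pardon} depends on the arithmetic of $p$ and $q$, and has order $p^2$ already for $q=p+2$. The case $p=2$ of (ii) is due to Studer \cite{studer}. We expect (ii) to give the true order of $\delta(T_{p,q})$ uniformly in $p$ and $q$, but we have not been able to prove this. Nor do we claim that $\frac25$ or $\frac1{50}$ is optimal.

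Several other lower bounds are known. Denne and Sullivan \cite{ds} proved that $\delta(K)\geq\frac53\pi$ for nontrivial tame knots. Gromov and Guth \cite{gg} gave a bound in terms of volumes of branched covers. Blair, Campisi, Taylor and Tomova \cite{bctt} proved that $\delta(K)\geq\frac1{160}\min(d(K),2b(K))$, where $d$ is the bridge distance, and Vasudevan \cite{vasudevan} proved that $\delta(T_{p,p+1}\#K)\geq cp$ for all $K$. The last three arguments, like that of \cite{pardon} and our proof of Theorem \ref{surfacethm}, use the distortion only to bound the length of the curve inside a ball. Theorem \ref{satthm} uses more, namely that the part of the curve inside a ball lies on a single short arc.

\subsection{Acknowledgements}

Cutting a ball along a disk while following the homology of $F$ is Pardon's idea, and Lemmas \ref{straight}, \ref{spheres} and \ref{union} adapt lemmas of \cite{pardon}. Consistent choices of a small side for each sphere were studied by Lunel and de Mesmay \cite{ldm} under the name of bubble tangles. Helly-type arguments were applied to knots in \cite{ckks,izmestiev}, and conformal length was related to distortion in \cite{gg}. Cutting by a random great sphere after a conformal normalization is the separator method of \cite{mttv}. The logarithm in Theorem \ref{upperthm} comes from a spiral, as in \cite{studer}.

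\section{Proofs}

Both lower bounds are proved by cutting $S^3=\mathbb R^3\cup\{\infty\}$ into pieces which carry none of the homology of a surface.

For Theorem \ref{surfacethm} the pieces are round balls. In every conformal normalization, a random great sphere meets $\gamma$ at most $2\delta(\gamma)$ times on average. If this is less than $\frac45I(F,\beta)$, then many round spheres bound a ball carrying no homology of $F$. A convexity argument shows that at most five of these balls cover $S^3$. Merging them yields a sphere neither side of which carries any homology, a contradiction.

For Theorem \ref{satthm} the surface is the companion torus, and the pieces are the cubes of a grid which is just fine enough. Some block of $27$ cubes then contains a meridian of the torus. The knot winds around $w$ times, returning to this block each time, so one of its circuits has length $O(\delta(\gamma)/w)$ in grid units. This circuit has to follow the whole companion, and each cube it passes through contributes at most two bridges.

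Section \ref{straightsec} reduces the topology to the PL category. Sections \ref{unionsec} and \ref{geomsec} contain the topological and geometric halves of Theorem \ref{surfacethm}. Sections \ref{satsec} and \ref{uppersec} treat Theorems \ref{satthm} and \ref{upperthm}.

\subsection{Straightening}\label{straightsec}

A representative of the knot type of a PL curve $\beta$ has the form $\gamma=\psi(\beta)$, where $\psi$ is a homeomorphism of $S^3$ fixing $\infty$. We use the following variant of \cite[Lemma 2.8]{pardon}.

\begin{lemma}\label{straight}
Let $F$ be a closed PL surface which contains $\beta$ or is disjoint from it. Let $X$ be a $2$-dimensional subcomplex of a triangulation of $S^3$, meeting $\gamma$ in finitely many points, each interior to a triangle. Then $\psi$ is a uniform limit of homeomorphisms $\psi'$, PL for this triangulation of the target, such that $\psi'(F)$ and $\psi'(\beta)$ are in general position with respect to $X$, and $\psi'(\beta)$ meets $X$ at most once near each point of $\gamma\cap X$ and nowhere else.
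\end{lemma}

\begin{proof}
Around each $x\in\gamma\cap X$ choose a small PL ball $B$ such that $P=B\cap X$ is a properly embedded disk meeting $\gamma$ only at $x$. Choose a PL cylinder $T=D^2\times[0,1]$, meeting $\beta$ in its axis, such that $\psi(T)$ is a neighborhood of $x$ in the interior of $B$ whose end disks miss $X$. Let $P_0\subseteq P$ be a disk around $x$ interior to $\psi(T)$.

Homeomorphisms of $3$-manifolds can be approximated by PL ones \cite{moise,bing}. A close enough approximation retains these properties of $T$, sends $\beta$ to a curve meeting $X$ only in the disks $P_0$, and may be taken to make $\partial T$ transverse to $P$. We use it to identify source and target.

Let $P_1$ be the closure of the component of $P\setminus T$ containing $\partial P$; it misses $\beta$. Its other boundary circles lie on the annulus $\partial D^2\times[0,1]$ and bound disjoint disks in $P$. At most one of these disks meets $\beta$. Hence all but at most one of the circles have linking number zero with $\beta$, and so bound disks in the annulus. Cap them with these disks, pushed into $T$ to different depths, and cap the remaining circle, if any, with a meridian disk of $T$. We obtain a disk $P'\subseteq B$ with $\partial P'=\partial P$ which meets $\beta$ at most once, transversally. By Alexander's theorem, a PL homeomorphism of $B$ fixing $\partial B$ carries $P'$ to $P$. Compose with these homeomorphisms and perturb to general position.
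\end{proof}

\subsection{Unions of balls}\label{unionsec}

\begin{definition}
Given a closed surface $F\subseteq S^3$, the \emph{rank} of a set $\Omega\subseteq S^3$ is the rank of $H_1(F\cap\Omega;\mathbb Q)\to H_1(F;\mathbb Q)$. A set of rank zero is \emph{null}.
\end{definition}

In this section $F$ and $\beta$ are as in Theorem \ref{surfacethm}, and $I=I(F,\beta)$. All balls are closed, the union of their boundaries is PL, and $F$ and $\beta$ are in general position with respect to that union.

\begin{lemma}\label{spheres}
Let $S$ be a sphere.
\begin{enumerate}
\item[(i)] If $|S\cap\beta|<I$, then one of the two balls bounded by $S$ is null.
\item[(ii)] If $|S\cap\beta|<2I$, then every curve of $S\cap F$ separates $F$, and the two balls are not both null.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the curves of $S\cap F$ which are essential in $F$. One which is innermost among them on $S$ bounds a disk whose interior meets $F$ only in inessential curves. These can be removed by disk exchanges (see \cite[Lemma 2.5]{pardon}), so the curve meets $\beta$ at least $I$ times.

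In (i) there is therefore no essential curve, and the part of $F$ on one side of $S$ lies in a union of disjoint disks. In (ii) there is at most one, since otherwise at least two would be innermost. The curves of $S\cap F$ sum to zero in homology, so this one separates $F$ as well. Thus $H_1(F)$ is the direct sum of the images of the homology of the pieces of $F\setminus S$, and the ranks of the two balls add up to $2g$.
\end{proof}

\begin{lemma}\label{union}
Let $B_1,B_2$ be null balls whose boundaries cross in a single circle. If $|\partial B_1\cap\beta|+|\partial B_2\cap\beta|<2I$, then the ball $B_1\cup B_2$ is null.
\end{lemma}

\begin{proof}
Put $S=\partial(B_1\cup B_2)$, $D_1=\partial B_1\cap B_2$ and $D_2=\partial B_2\cap B_1$. We may assume $|D_1\cap\beta|\leq|D_2\cap\beta|$, and then:
\begin{equation}\label{bubble}
|S\cap\beta|+2|D_1\cap\beta|\leq|\partial B_1\cap\beta|+|\partial B_2\cap\beta|<2I.
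\end{equation}
As in \cite[Lemma 2.7]{pardon}, remove from $B_1\cup B_2$ a thin neighborhood of a collar of $\partial D_1$ in $D_1$, and let the collar grow until it fills $D_1$, closing up at a point off $F$. This gives a family $\Omega_t$, starting with $B_1\cup B_2$ and ending with two disjoint balls, one in $B_1$ and one in $B_2$. The final rank is zero. Throughout, $|\partial\Omega_t\cap\beta|$ is at most the left side of \eqref{bubble}.

Put the family in general position. At a generic time, every boundary curve of $F\cap\Omega_t$ separates $F$, by Lemma \ref{spheres}(ii). The rank of $\Omega_t$ is then twice the total genus of $F\cap\Omega_t$, so it is even. At each of the finitely many other times, $F\cap\Omega_t$ changes by at most one disk or band, which changes the rank by at most one. Hence the rank is constant.
\end{proof}

\begin{definition}
Round balls $B_1,\ldots,B_m\subseteq S^3$ are in \emph{standard position} if any $m-1$ of them can be carried by a M\"obius transformation to hemispheres of the unit sphere in $\mathbb R^4$ with linearly independent centers.
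\end{definition}

\begin{lemma}\label{five}
Let $B_1,\ldots,B_m$, with $2\leq m\leq5$, be null round balls in standard position. If $n_i:=|\partial B_i\cap\beta|<\frac45I$ for all $i$, then they do not cover $S^3$.
\end{lemma}

\begin{proof}
Suppose they do. If $m=2$, both sides of $\partial B_1$ are null, contrary to Lemma \ref{spheres}(ii). If $m\geq3$, Lemma \ref{union} shows that the union of any two of the balls is null. For $m=3,4$, both sides of $\partial(B_1\cup B_2)$ are then null, which gives the same contradiction.

Let $m=5$, let $n$ be the mean of the $n_i$, and put $n_{ij}=|\partial B_i\cap B_j\cap\beta|$. Every point of $\partial B_i$ lies in another of the closed balls, so $\sum_{j\neq i}n_{ij}\geq n_i$. The mean of the $n_{ij}$ over $i\neq j$ is thus at least $n/4$. Averaging over all numberings of the balls, we find one for which:
\begin{equation}
|\partial(B_1\cup B_2)\cap\beta|+n_3=n_1+n_2+n_3-n_{12}-n_{21}\leq\tfrac52n<2I.
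\end{equation}
By standard position, $\partial(B_1\cup B_2)$ and $\partial B_3$ cross in a single circle. So $B_1\cup B_2\cup B_3$ is a null ball whose boundary meets $\beta$ fewer than $2I$ times. The complementary ball lies in the null set $B_4\cup B_5$, again contradicting Lemma \ref{spheres}(ii).
\end{proof}

\subsection{Integral geometry and the proof of Theorem \ref{surfacethm}}\label{geomsec}

Fix a curve $\gamma=\psi(\beta)$ of length $L$ and finite distortion $\delta$.

\begin{lemma}\label{length}
The length of $\gamma$ in a Euclidean ball of radius $r<R:=L/(4\delta)$ is at most $2\delta r$. Under any conformal identification of $\mathbb R^3\cup\{\infty\}$ with the unit sphere, $\gamma$ has spherical length at most $2\pi\delta$.
\end{lemma}

\begin{proof}
View $\gamma$ as a circle of length $L$, and let $Z\neq\varnothing$ be its part in the closed ball. Then $Z$ has diameter at most $2\delta r<L/2$, so the open $(L/2-2\delta r)$-neighborhood of $Z$ misses the antipodal copy of $Z$. This neighborhood has measure at least $|Z|+L-4\delta r$. Hence $2|Z|+L-4\delta r\leq L$, which is the first claim.

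After a similarity, the spherical metric is $2|dx|/(1+|x|^2)$. Let $\mu(r)$ be the length of $\gamma$ in $\{|x|\leq r\}$, so that $\mu(r)\leq L=4\delta R$ for all $r$. The spherical length is:
\begin{equation}
\int_0^\infty\frac{4r\mu(r)\,dr}{(1+r^2)^2}\leq\int_0^R\frac{8\delta r^2\,dr}{(1+r^2)^2}+\frac{8\delta R}{1+R^2}=4\delta\Bigl(\arctan R+\frac R{1+R^2}\Bigr).
\end{equation}
The last expression increases with $R$ and tends to $2\pi\delta$.
\end{proof}

Fix $\kappa>2\delta$, and call a round sphere \emph{cheap} if it meets $\gamma$ in fewer than $\kappa$ points. Given an identification with the unit sphere, write $S(v,t)=\{x\in S^3:x\cdot v=t\}$ for $v\in S^3$ and $|t|<1$.

\begin{lemma}\label{cheap}
For every conformal identification there is a set $E=-E\subseteq S^3$ of positive measure with the following property. If $v\in E$, then every neighborhood of $(v,0)$ contains a positive measure set of pairs $(v',t)$ with $t>0$ and $S(v',t)$ cheap.
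\end{lemma}

\begin{proof}
Let $\ell$ be the spherical length of $\gamma$, and put $N_t(v)=|S(v,t)\cap\gamma|$. By the Crofton--Poincar\'e formula \cite{santalo}, the mean of $N_t$ is $c(t)\ell$ with $c(t)$ independent of the curve. Testing on a great circle gives $c(t)\leq1/\pi$. Since $\ell/\pi\leq2\delta<\kappa$, the symmetric set $E_0=\{N_0<\kappa\}$ has positive measure.

We claim that $N_t\to N_0$ in $L^1$ as $t\to0$. Inscribe in $\gamma$ a geodesic polygon of length greater than $\ell-\epsilon$, and let $M_t(v)\leq N_t(v)$ count the edges whose endpoints are strictly separated by $S(v,t)$. The mean of $M_0$ exceeds $(\ell-\epsilon)/\pi$, and $M_t\to M_0$ boundedly almost everywhere. Hence $\limsup_{t\to0}\|N_t-N_0\|_1\leq2\epsilon/\pi$, which proves the claim.

These functions are integer valued, so the measure of $\{N_t\neq N_0\}$ tends to zero. By Fubini's theorem we may take $E$ to be the support of the measure restricted to $E_0$.
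\end{proof}

\begin{proof}[Proof of Theorem \ref{surfacethm}]
Suppose that $\delta<\frac25I$, and take $\kappa=\frac45I$. Choose cheap spheres $S_1,S_2,\ldots$ independently at random, with a law equivalent to Lebesgue measure on the set of cheap spheres. Almost surely they are in general position, no point of $\gamma$ lies on two of them, and the sequence visits every open set of spheres in which the cheap ones have positive measure. Fix such a sequence.

Apply Lemma \ref{straight} to $S_1\cup\cdots\cup S_n$ for each $n$, obtaining $\psi_n\to\psi$. By Lemma \ref{spheres}, for $j\leq n$ exactly one side of $S_j$ is null with respect to $\psi_n(F)$. After passing to a diagonal subsequence of the $\psi_n$, each $S_j$ bounds a ball $B_j$ which is null for all large $n$. By Lemma \ref{five}, it suffices to find at most five of the $B_j$ which are in standard position and cover $S^3$.

First, the interiors of all the $B_j$ cover $S^3$. Indeed, the $\psi_n^{-1}$ are equicontinuous, so every sufficiently small ball is null for all $n$. It is therefore enough to enclose each point $x$ in a positive measure set of small cheap spheres. This is clear if $x\notin\gamma$. If $x\in\gamma$, take $\eta\ll r_0\ll R$. For $|y-x|<\eta$, Lemma \ref{length} gives:
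\begin{equation}
\int_\eta^{r_0}|\partial B(y,r)\cap\gamma|\,dr\leq2\delta r_0<\kappa(r_0-\eta),
\end{equation}
which supplies the required spheres.

Now regard $S^3$ as the boundary of the open unit ball $\mathbb B\subseteq\mathbb R^4$. M\"obius transformations extend to projective transformations of $\mathbb B$, and act transitively on it. Write $B_j=S^3\cap\{f_j\geq0\}$ with $f_j$ affine. If several $f_j$ are linearly independent and have a common zero in $\mathbb B$, then moving that zero to the origin turns their balls into hemispheres with independent centers. We distinguish two cases.

\emph{Case 1: some $o\in\mathbb B$ satisfies $f_j(o)\leq0$ for all $j$.} Move $o$ to the origin, and let $E$ be as in Lemma \ref{cheap}. Choose $v_1,\ldots,v_5\in E$ with any four independent. Since $E=-E$, we may assume that their linear relation has positive coefficients. Then the open hemispheres $\{x\cdot v_i>0\}$ cover $S^3$. Our sequence contains spheres $S(v_i',t_i)$ with $t_i>0$ and $(v_i',t_i)$ as close to $(v_i,0)$ as we like. Thus we can arrange that the five caps $\{x\cdot v_i'\geq t_i\}$ cover $S^3$, and that any four of the hyperplanes meet transversally in $\mathbb B$. The caps are then in standard position. They are among the $B_j$ because $f_j(o)\leq0$.

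\emph{Case 2: there is no such point.} The half-spaces $\{f_j>0\}$ then cover $\overline{\mathbb B}$, so finitely many do. Choose a minimal finite subfamily covering $\mathbb B$, and renumber it $f_1,\ldots,f_m$. Then $m\geq2$, and the closed balls $B_1,\ldots,B_m$ cover $S^3$. By minimality there are $x_i\in\mathbb B$ with $f_j(x_i)\leq0$ for $j\neq i$. Let $A$ be the matrix $A_{ji}=f_j(x_i)$. Every convex combination of the $x_i$ is covered, so no nonzero vector $u\geq0$ has $Au\leq0$ (inequalities are coordinatewise).

It follows that $Au\geq0$ implies $u\geq0$. To see this, write $u=u^+-u^-$ with $u^\pm\geq0$ of disjoint supports. Off the support of $u^-$ we have $(Au^-)_j\leq0$, and on it we have $(Au^-)_j\leq(Au^+)_j\leq0$. So $u^-=0$.

Consequently $A$ is invertible and $A^{-1}$ has nonnegative entries. The affine functions $f_1,\ldots,f_m$ on $\mathbb R^4$ are therefore independent, so $m\leq5$. After normalization, the $i$th column of $A^{-1}$ gives a convex combination of $x_1,\ldots,x_m$ at which every $f_j$ with $j\neq i$ vanishes. Hence the balls are in standard position, and the proof is complete.
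\end{proof}

\subsection{Short circuits and the proof of Theorem \ref{satthm}}\label{satsec}

We use Schubert's theorem \cite{schubert} (see also \cite{schultens}): a knot in a solid torus with nontrivial core $J$ which meets every meridian disk at least $k$ times has bridge number at least $k\,b(J)$. In particular this holds for a knot of winding number $k$.

Consider a tiling of $\mathbb R^3$ by closed unit cubes in a grid. A \emph{block} is a cube of side $3$ made of grid cubes. A tangle in a ball is \emph{trivial} if it is obtained by pushing in the interiors of disjoint arcs on the boundary.

\begin{lemma}\label{bridges}
Let $B$ be a block. Suppose a knot consists of $n\geq1$ arcs properly embedded in grid cubes, together with some arcs in $\partial B$, and suppose the arcs in each cube form a trivial tangle. Then its bridge number is at most $2n$.
\end{lemma}

\begin{proof}
Let $h$ be the $\ell^\infty$-distance from the center of $B$. Its level sets are concentric spheres, so it suffices to count local maxima of $h$, a level arc counting as a single point.

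In each cube choose a generic point, and a tiny round ball about it on which $h$ is affine. Shrink the tangle radially into this ball, joining it to its old endpoints by straight segments. Since the tangle is trivial, we can isotope it inside the ball so that each arc rises from both of its ends to a single maximum. As $h$ is convex, there are no maxima interior to the segments. Any other maximum occurs at one of the $n$ junctions between consecutive arcs, each of which is a point or a level arc in $\partial B$.
\end{proof}

\begin{lemma}\label{circuit}
Let $V\subseteq\mathbb R^3$ be a PL solid torus with nontrivial core $J$, and let $K$ be a PL knot of winding number $w\geq2$ in its interior, both in general position with respect to the grid. Suppose that, with respect to $F=\partial V$, every grid cube is null but some block $B$ is not. Suppose also that the points of $B$ at which $K$ crosses the grid are among $N$ crossing points which are consecutive along $K$. Then $(w-1)b(J)\leq2N$.
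\end{lemma}

\begin{proof}
We divide $S^3$ into finitely many null balls, called \emph{cells}, in one of two ways.
\begin{enumerate}
\item[(a)] If some curve of $F\cap\partial B$ is essential in $F$, take a huge box of grid cubes containing $V$ and $B$ in its interior. The cells are its cubes and its exterior.
\item[(b)] Otherwise one side of $\partial B$ is null, and this must be the exterior. The cells are the $27$ cubes of $B$ and its exterior.
\end{enumerate}
Since $F$ is a torus, a loop on $F$ lying in a cell is contractible in $F$. From now on we regard $K$ only as a loop in $V$, and its crossing points are those on the boundaries of cells.

\emph{Making $F$ meet each cell in disks.} Suppose $F\cap Q$ has a component other than a disk, for some cell $Q$. By the loop theorem there is a disk $D$ interior to $Q$ with $D\cap F=\partial D$ essential in $F\cap Q$. As $Q$ is null, $\partial D$ bounds a disk $D'\subseteq F$, which must leave $Q$. The sphere $D\cup D'$ bounds a ball $W$ whose interior misses $F$. So replacing $D'$ by $D$ changes $V$ by an ambient isotopy, which either adds $W$ to $V$ or removes it. In the latter case, replace each arc of $K\cap W$ by a path running alongside $D$ in the new solid torus.

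This move preserves the winding number, and can only delete crossing points. The cells remain null. Essential curves of $F\cap\partial B$ survive, because they are disjoint from $D'$. The intersection of $F$ with the union of the cell boundaries loses at least one component, so the process terminates.

Now every component $Z$ of $V\cap Q$ is a ball, and $Z\cap\partial Q$ is connected. Given some arcs of $K\cap Q$, we may therefore join their pairs of endpoints by disjoint arcs in the corresponding surfaces $Z\cap\partial Q$, and push these into $Q$. We call this \emph{trivializing} the arcs. It yields a trivial tangle in $Q$, and preserves the homotopy class of each arc in $V$.

\emph{Case} (b). Trivialize all the arcs of $K$, but leave those of the exterior cell in $\partial B$. The result is a knot of winding number $w$ in $V$ with at most $N$ arcs in cubes. Schubert's theorem and Lemma \ref{bridges} give $w\,b(J)\leq2N$.

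\emph{Case} (a). Let $\alpha$ be innermost on $\partial B$ among the essential curves of $F\cap\partial B$. Let $P$ be the closure of the adjacent component of $\partial B\setminus F$ on the innermost side. The other boundary curves of $P$ are contractible in $F$, so $\alpha$ is contractible in the side of $F$ containing $P$. Since $J$ is nontrivial, $\pi_1(F)$ injects into the fundamental group of the exterior of $V$. Hence $P\subseteq V$, and $\alpha$ is a meridian. Thus $P$ generates $H_2(V,\partial V)$, and we orient it so that $K\cdot P=w$.

List the signs of the points of $K\cap P$ in their order among the (at most) $N$ consecutive crossing points. A list with $a$ minus signs and $a+w$ plus signs has at most $a+1$ runs of plus signs, and so at least $w-1$ adjacent pairs $(+,+)$. These pairs bound subarcs of $K$ with disjoint interiors. One of them is therefore divided by the crossing points into $n\leq N/(w-1)$ arcs, each in a grid cube.

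Trivialize these $n$ arcs, and join the two ends of the subarc by an embedded arc in the connected surface $P\subseteq\partial B$. The resulting knot leaves $P$ on one side and first returns on the other, so it has winding number one in $V$. Schubert's theorem and Lemma \ref{bridges} give $b(J)\leq2n\leq2N/(w-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{satthm}]
Represent $K$ by a PL curve inside a PL solid torus $V$ with core $J$, and let $\gamma=\psi(K)$ have finite distortion $\delta$. Let $\rho$ be the supremum of those $s$ for which every open axis-parallel cube of side $s$ is null with respect to $\psi(\partial V)$. Then $0<\rho<\infty$, and we rescale so that $\rho=\frac32$.

Some open axis-parallel cube $Q$ of side $\frac{11}6$ contains an essential loop of $\psi(\partial V)$. Let $Q^+$ be the concentric closed cube of side $\frac{25}6$. For every translate of the standard unit grid there is a block $B$ with $Q\subseteq B\subseteq Q^+$.

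Any two points of $\gamma\cap Q^+$ are within distance $\frac{25}6\sqrt3\,\delta$ along $\gamma$. So $\gamma\cap Q^+$ lies in an arc $\sigma\subseteq\gamma$, possibly all of $\gamma$, of length at most $\frac{25}3\sqrt3\,\delta$. Translate the grid uniformly at random. The expected number of points where $\sigma$ meets its planes is:
\begin{equation}
\int_\sigma\bigl(|dx|+|dy|+|dz|\bigr)\leq\sqrt3\,\operatorname{Length}(\sigma)\leq25\delta.
\end{equation}
Almost surely $\gamma$ meets the planes finitely often and misses the edges. Fix such a grid for which $\sigma$ has at most $25\delta$ crossing points.

Apply Lemma \ref{straight} to the faces of the grid in a huge box. For a close enough approximation $\psi'$, all closed unit cubes are null with respect to $\psi'(\partial V)$, since $\rho>1$. The block $B$ is not null, since it still contains the essential loop. The crossing points of $\psi'(K)$ correspond to some of those of $\gamma$, on the same faces and in the same cyclic order. Lemma \ref{circuit} therefore applies with $N\leq25\delta$, and gives $(w-1)b(J)\leq50\delta$.
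\end{proof}

\subsection{Spirals and the proof of Theorem \ref{upperthm}}\label{uppersec}

In this section $c$ and $C$ denote positive universal constants.

\begin{lemma}\label{spiral}
Let $J$ be a smooth knot of length $\ell$ whose normal disks of radius $2$ form an embedded tube. Give it a normal framing which turns at rate at most $1$ relative to parallel transport. For coprime $p\geq2$ and $q$, the $(p,q)$-cable with respect to this framing has distortion at most $CD$, where:
\begin{equation}
D=\frac{2(p\ell+|q|)}{\log\bigl(2+|q|/(p\ell)\bigr)}.
\end{equation}
\end{lemma}

\begin{proof}
Use coordinates $(\theta,\varphi,r)$ on the tube, where $\theta,\varphi\in\mathbb R/\mathbb Z$, the arclength along $J$ is $\ell\theta$, the angle from the framing is $2\pi\varphi$, and $r$ is the distance to $J$. The curvature of $J$ is at most $\frac12$, so $\ell\geq4\pi$. On $\{r\leq\frac32\}$ the Euclidean length element is comparable to that of the product of $J$ with a flat disk. A segment of length at most $\frac12$ starting in $\{r\leq1\}$ stays in this region, so for points of $\{r\leq1\}$ we have:
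\begin{equation}\label{tube}
|x-x'|\geq c\Bigl(\min\bigl(1,\ell\,\|\theta-\theta'\|\bigr)+\bigl|re^{2\pi i\varphi}-r'e^{2\pi i\varphi'}\bigr|\Bigr),
\end{equation}
where $\|\cdot\|$ is the distance to $\mathbb Z$.

Reversing $\varphi$ if necessary, assume $q>0$. In the $(\theta,\varphi)$-plane, the segment from $(0,0)$ to $(p,q)$ passes through a chain of unit squares. Replace it by the path which runs diagonally to the center of the first square, then along the staircase through the successive centers, and then diagonally to $(p,q)$. Along this path define $r$ by:
\begin{equation}
D\,dr=\ell\,d\theta+r\,d\varphi,
\end{equation}
starting from a tiny $r_0>0$. Then $r$ increases strictly, and its final value is at most $(r_0+p\ell/D)e^{q/D}$. With $a=q/(p\ell)$, the inequality $\log y\leq\frac2e\sqrt y$ gives:
\begin{equation}
\frac{p\ell}De^{q/D}\leq\frac{\sqrt{2+a}\,\log(2+a)}{2(1+a)}\leq\frac2e<1.
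\end{equation}
So we may assume $r\leq1$ throughout. Close up this spiral by the radial segment at $\theta=\varphi=0$, and call the result $\gamma$.

Our planar path is homotopic to the straight segment through paths whose interiors avoid $\mathbb Z^2$. Since $r$ is strictly increasing, this homotopy gives an isotopy of $\gamma$. Once the path is straight we can deform $r$ linearly to a constant. Hence $\gamma$ is the $(p,q)$-cable.

The spiral has length at most $CD|r-r'|$ between radii $r$ and $r'$. By \eqref{tube}, this bounds the distortion of pairs of points on the spiral. It remains to consider a point $x$ of the spiral, at radius $r$, and a point $x'$ of the radial segment, at radius $r'$.

If $x$ lies over the staircase, one of its angular coordinates is $\frac12$ modulo $1$. Then $|x-x'|\geq c(r+r')$, whereas $d_\gamma(x,x')\leq CDr+r'$. If $x$ lies over one of the two diagonals, then $|x-x'|\geq c\|\theta\|$, and the adjacent end of the radial segment is within arclength $C\ell\|\theta\|$ of $x$. It follows that $d_\gamma(x,x')\leq C\ell|x-x'|$. Since $\ell\leq D$, the lemma is proved.
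\end{proof}

\begin{proof}[Proof of Theorem \ref{upperthm}]
For (i), tie $k$ trefoils of a fixed shape in a row along a planar loop, and use the blackboard framing. After scaling by a universal factor, the hypotheses of Lemma \ref{spiral} hold with $\ell\leq Ck$. This framing differs from the Seifert framing by at most $3k$ turns. So $J_{p,q}$ is a $(p,q')$-cable for it with $|q'|\leq4pk$, and $D\leq Cpk$.

For (ii), let $J$ be a round circle of radius $3$ with the untwisted framing. Then $D\leq Cq/\log(1+q/p)$.
\end{proof}

\end{document}
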